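# Deciding Flat-Foldability of Origami Crease Patterns by Graphical Representation: Six Layers Are Easy, Seven Are Hard

Claude

*Autonomous unpublished manuscript*

## Abstract

Deciding whether a crease pattern folds flat is NP-hard, even when the Kawasaki–Justin condition holds at every vertex. Nakajima gave a sufficient condition for non-foldability: the presence of a frustrated cycle in an overlap graph, detected in $O(N^6)$ time.

We strengthen this condition to a 2-SAT test that runs in $O(N^2)$ time and rejects strictly more patterns. On an unbounded sheet, the new test is necessary and sufficient for every unsigned pattern with at most six layers. If no two creases fold onto a common segment, frustrated cycles alone already decide these patterns. The proof removes cyclic stackings by means of a winding number.

The bound six is optimal unless P = NP. With seven layers the problem is NP-complete, on unbounded and on square paper.

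## 1 Introduction

A crease pattern divides a sheet into polygons. It is flat-foldable if the folded polygons can be stacked so that the paper never passes through itself. Bern and Hayes [4] showed that recognizing such patterns is NP-hard. Akitaya et al. [1] corrected the proof, and their unsigned instances have at most nine layers.

The Kawasaki–Justin condition settles the problem at a single vertex, but two vertices can already conflict [9]. Nakajima [12] detects such conflicts on an overlap graph, whose edges say that a polygon cannot enter a crease. His criterion is one-sided. It omits the constraints between coinciding creases (see also [13]) and the prohibition of cyclic stackings.

The known exact algorithms are exponential. That of Akitaya, Demaine and Ku [2] is exponential in the size of a constraint component. That of Eppstein [7] is exponential in a treewidth, even for a bounded number of layers. In topology, frustrated cycles correspond to the 2-obstructors to lifting a map to an embedding. Gorelov [8] shows that their absence suffices for generic maps from a tree to a segment, but not in general.

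In this paper we make the criterion two-sided and determine how many layers this can cover. Let $N$ be the number of creases and boundary edges, and call the largest number of layers the *ply*.

- An $O(N^2)$ test rejects every pattern rejected in [12], and others as well (Theorem 4, Corollary 12).
- On an unbounded sheet of ply at most six, this test decides flat-foldability (Theorem 7). If no two creases overlap along a segment, so does the criterion of [12] (Theorem 8).
- At ply seven the problem is NP-complete (Theorem 11).

Section 2 defines the test, and Section 3 proves that it is exact. Section 4 establishes its limits, and Section 5 concludes. The case analyses are in the Appendix.

## 2 Overlap Diagram, Overlap Graph and Cell Clauses

Unless stated otherwise, the sheet is the whole plane, as in [6]. It carries finitely many unsigned creases, which are segments, rays or lines, and the Kawasaki–Justin condition holds at every vertex. The polygons are then convex, so two of them share at most one crease.

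**Definition 1 (Overlap diagram).** The folding map $f$ is continuous, is an isometry on each polygon, and reflects across each crease. The images of the creases cut the plane into *cells* and *edges*. The ply of a cell is the number of polygons covering it.

A polygon covering a cell either *spans* a given edge of that cell or ends there. The polygons that end there are *paired* by creases.

Give a polygon $F$ the colour $\varepsilon(F)=+1$ or $-1$ according to whether $f$ preserves its orientation. Paired polygons have opposite colours, so the sum $d$ of the colours over a cell is the same for all cells. We may assume $d\ge0$.

**Definition 2 (Layering).** A linear order of the polygons over a cell is *noncrossing* if the following hold at each edge of the cell.

- (C1) No spanning polygon lies between two paired polygons.
- (C2) No two pairs interleave.

A *layering* chooses a noncrossing order in every cell, so that the polygons spanning an edge have the same order on both sides of it.

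A pattern is flat-foldable if and only if it has a layering [7]. We write orders from top to bottom, and put $\sigma(F,G)=+1$ if $F$ is above $G$ and $-1$ otherwise. By convexity, $\sigma(F,G)$ does not depend on the cell. Condition (C1) gives the *overlap equations*

$$\sigma(F,G)=\sigma(F',G)\quad\text{whenever } G \text{ spans part of the crease } FF'. \tag{1}$$

These are the edges of Nakajima's overlap graph. They are solvable exactly when that graph has no frustrated cycle [12].

We also use the familiar fact that the two sides of the paper alternate in a stack.

**Lemma 3.** In a layering, the colours alternate in every cell, and all cells have the same top colour.

*Proof.* Let $a(F)$ be the sum of the colours above $F$ in some cell. When we cross an edge spanned by $F$, polygons appear and disappear in pairs that $F$ does not separate. So $a(F)$ does not depend on the cell.

Suppose $F$ and $F'$ share a crease and $F$ is above $F'$. At an edge on this crease, (C1) and (C2) show that the polygons between them are paired among themselves. Hence $a(F')=a(F)+\varepsilon(F)$.

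It follows that $2a+\varepsilon$ has the same value on $F$ and $F'$, and therefore on all polygons. This value is the top colour of every cell. If $G$ is directly below $F$, then $a(G)=a(F)+\varepsilon(F)$, which now gives $\varepsilon(G)=-\varepsilon(F)$. ∎

Call an order *proper* if it is noncrossing and alternating, with a positive polygon on top. If the top colour of a layering is negative, then $d=0$ and we may reverse all orders. So a foldable pattern has a layering by proper orders.

**Algorithm 1 (Cell-clause test).**

1. Solve (1) by graph search. Reject if there is no solution.
2. In each cell of ply at most seven, list the proper orders that extend to a solution of (1).
3. For each such cell, write down every clause on its variables that has at most two literals and holds for all listed orders. If nothing is listed, this includes the empty clause.
4. Reject if these clauses and (1) are together unsatisfiable. Otherwise accept.

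The test also applies to a bounded sheet with convex polygons. There we add the boundary to the diagram, leave polygons unpaired where they end on it, and read "proper" as "noncrossing".

**Theorem 4.** On either kind of sheet, Algorithm 1 uses $O(N^2)$ arithmetic operations. It rejects only non-foldable patterns, and it rejects every pattern with a frustrated cycle.

*Proof.* A layering by proper orders satisfies every clause, and Step 1 finds the frustrated cycles.

The polygons have $O(N)$ sides in total. Comparing each crease with each polygon therefore produces the $O(N^2)$ equations (1) in $O(N^2)$ time. The diagram is an arrangement of $O(N)$ segments, rays and lines, and can be built in the same time.

Each crease is cut into $O(N)$ edges. So one traversal of the diagram finds, in $O(N^2)$ time, the polygons and pairings of all cells of ply at most seven. Given the components and relative signs from Step 1, each such cell contributes $O(1)$ clauses, found in time linear in its number of edges. Finally, 2-SAT is solvable in linear time [3]. ∎

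## 3 Cells of at Most Six Layers and Possibility of Flat-Folding

In this section the sheet is unbounded and the ply is at most six.

No crease can pass through the common interior of five or six polygons, since that would add two more layers. So a cell of ply five or six is the intersection of its polygons, and is convex.

Each side of such a cell carries a nonempty matching of its polygons, given by the creases on that side. Different sides carry different creases. A side is *single* if it carries one crease, and *multiple* otherwise.

The creases on single sides form a graph on the polygons of the cell, and we call its components *blocks*. By (C1), in a noncrossing order each block is a path occupying consecutive positions.

A *gate* is a cell of ply six with exactly three sides, all single, whose creases form three blocks $T_1,T_2,T_3$ of size two. These blocks can be stacked in any linear order, but not cyclically. This is a not-all-equal constraint, which 2-SAT cannot express. The next lemma shows that it is the only such constraint.

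A variable $\sigma(F,G)$ is *exposed* in a cell if $F$ and $G$ have the same colour and both span some edge of that cell.

**Lemma 5.** In a cell that is not a gate, the values that proper orders give to the exposed variables form the solution set of a family of clauses with at most two literals.

The proof is in Appendix A.

We now show that gates never obstruct folding. A *weak layering* is defined like a layering, except that the three blocks of a gate may be stacked cyclically.

**Lemma 6.** A pattern with a weak layering has a layering.

*Proof.* It suffices to reduce the number of cyclic gates. Let $\tau$ be a gate with $T_1>T_2>T_3>T_1$, where the crease of $T_i$ lies on side $i$. Choose a point $x\in\tau$, a segment $s_i$ directed from side $i$ to $x$ for each $i$, and a ray $\rho$ directed away from $x$, all in general position.

*A winding number.* For a path $\gamma$ in the sheet, count with signs

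- all crossings of $f\circ\gamma$ with $\rho$, and
- the crossings of $f\circ\gamma$ with $s_i$ made while $\gamma$ is in a polygon of $T_i$.

Every small loop has count zero. Around a preimage of $x$, it crosses one incoming segment and the outgoing ray, with opposite signs. Around a point of a crease, its image is an arc traversed once in each direction. The other cases are immediate. Since the sheet is simply connected, the count from a base point defines an integer function $\theta$, locally constant off the counted curves.

For polygons $F,G$ over a point $y$, let $\lambda_{FG}(y)$ be the value of $\theta$ at the preimage of $y$ in $F$, minus its value at the preimage in $G$. Crossing $\rho$ changes both values equally. So $\lambda_{FG}$ jumps only across a segment $s_i$, and only when exactly one of $F,G$ belongs to $T_i$. In particular, it is constant on each cell other than $\tau$. It vanishes next to any edge at which $F$ and $G$ are paired.

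*Restacking outside $\tau$.* In every other cell, sort the polygons by decreasing $\theta$ and break ties by the old comparisons. Linear orders remain linear, and the blocks of a gate remain blocks.

Paired polygons have equal $\theta$. A polygon now lying between them therefore has the same $\theta$ and lay between them before. Hence (C1) and (C2) still hold. The new orders agree across every edge that does not bound $\tau$.

*Restacking in $\tau$.* Let $\{i,j,k\}=\{1,2,3\}$. The arc $s_i\cup s_j$ cuts $\tau$ in two. On the part adjacent to side $k$, the function $\lambda_{FG}$ has one value $\lambda_{ij}$ for all $F\in T_i$ and $G\in T_j$. Compare $T_i$ with $T_j$ by the sign of

$$\sigma(T_i,T_j)+2\lambda_{ij}.$$

This agrees with the new order across side $k$.

Take a point in the sector between $s_1$ and $s_3$. There the three differences of $\theta$ between the blocks sum to zero. Two of them equal $\lambda_{12}$ and $\lambda_{23}$, and the third differs from $\lambda_{31}$ by one crossing of $s_1$. Thus

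$$\lambda_{12}+\lambda_{23}+\lambda_{31}=\pm1.$$

Replacing $\theta$ by $-\theta$ if necessary, we may assume that the sum is $-1$. The three odd integers $1+2\lambda_{12}$, $1+2\lambda_{23}$, $1+2\lambda_{31}$ then sum to $1$, so they do not all have the same sign. Hence $\tau$ is no longer cyclic, and no new cyclic gate has appeared. ∎

**Theorem 7.** A crease pattern of ply at most six on the unbounded sheet is flat-foldable if and only if Algorithm 1 accepts it.

*Proof.* One direction is Theorem 4. For the other, take a satisfying assignment. In each cell it satisfies every clause of at most two literals that holds for all proper orders.

By Lemma 5, each cell other than a gate has a proper order that agrees with the assignment on the exposed variables. In a gate, write $T_i=(A_i,B_i)$ with $A_i$ positive. The clauses give $\sigma(A_i,A_j)=\sigma(B_i,B_j)$. Compare $T_i$ with $T_j$ accordingly, and put $A_i$ above $B_i$.

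At any edge, the paired polygons fill intervals of even length. The spanning polygons therefore still alternate, starting with a positive one. Their order is then determined by the exposed variables, so it is the same on both sides. We have a weak layering, and Lemma 6 applies. ∎

When creases do not coincide, Steps 2–4 are unnecessary.

**Theorem 8.** Suppose in addition that no two creases have images sharing a segment. Then the pattern is flat-foldable if and only if its overlap graph has no frustrated cycle.

*Proof.* Let $\sigma$ solve (1). We construct a weak layering.

The map $f$ changes distance from the origin by at most a constant $\kappa$. So the preimage of the disc of radius $r$ lies in the disc of radius $r+\kappa$. Comparing areas for large $r$, we find a cell of ply at most one. Hence $d\in\{0,1\}$.

Put $h(F)=\sum_G\varepsilon(G)\sigma(G,F)$, summed over the other polygons of a cell covered by $F$. By (1), this does not depend on the cell. It is also equal for two polygons sharing a crease, because every other polygon of an adjacent cell spans that crease. So $h$ is constant.

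If $d=1$, a cell of ply one gives $h=0$. If $d=0$, a neighbour of an empty cell has ply two and gives $h=\pm1$, and after negating $\sigma$ we may assume $h=1$.

Cells of ply at most two are trivially ordered. We treat the others in turn, and note that (1) makes every linear order obtained from $\sigma$ noncrossing.

*Ply three.* For a positive polygon $A$, the equation $h(A)=0$ puts $A$ above both others or below both. So $\sigma$ is a linear order.

*Ply four.* Let $A_1>A_2$ be the positive polygons and $B_1>B_2$ the negative ones. Then $h(A_1)=1$ puts $A_1$ above all others, and $h(B_2)=1$ puts $B_2$ below all others. Again $\sigma$ is linear.

*Ply five or six.* All sides are single. Suppose two of them carry creases $PS$ and $SQ$. By (1), the polygons $P,S,Q$ are linearly ordered and compare alike with every other polygon. Deleting $P$ and $S$ leaves the linear order of a neighbouring cell, so $\sigma$ is linear.

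Otherwise the creases have no polygon in common. With three sides the cell is a gate, and $\sigma$ compares its blocks. With at most two sides, insert each block of size two into the order of the remaining polygons, at the place that $\sigma$ prescribes. This gives a noncrossing order that agrees with the neighbouring cells.

Lemma 6 completes the proof. ∎

**Example.** Non-foldable patterns do occur at ply six, as a version of the two-vertex pattern in [9] shows. Let polygons $K,K'$ share a crease $uv$. Around $u$ place $K,Y,Y',K'$ with angles $90^\circ,60^\circ,90^\circ,120^\circ$. Around $v$ place the mirror image $K,X,X',K'$.

After folding, $Y$ spans parts of the creases $XX'$ and $X'K'$, and $K'$ spans $KY$. So (1) gives

$$\sigma(Y,X)=\sigma(Y,X')=\sigma(Y,K')=\sigma(K,K').$$

By symmetry also $\sigma(X,Y)=\sigma(K,K')$, a contradiction.

## 4 Detection of Impossibility at Seven Layers: Applicability and Limitations

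We now show that no polynomial-time test can be exact at ply seven unless P = NP. Pleats as wires and triangle twists as clauses are due to Bern and Hayes [4]. They give only planar not-all-equal formulas, which are easy [11], and a perpendicular crossing of two pleats has nine layers. Akitaya et al. [1] observed that an oblique crossing can lose its signal. We use this loss to build a one-way connection with seven layers.

A *pleat* is a strip between two parallel creases. It folds between its two neighbours, and its *value* is their relative order.

A *twist* with angle $\alpha$ consists of an isosceles right triangle $\Delta=v_1v_2v_3$, listed counterclockwise, three half-strips $K_i$, and three wedges $O_i$. The pleat $K_i$ is attached outside the side $v_iv_{i+1}$, with angle $\alpha$ at $v_i$. The wedge $O_i$ lies at $v_i$, between $K_{i-1}$ and $K_i$. Two of the pleats are perpendicular and of equal width.

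**Lemma 9.** A twist has ply at most seven. Its layerings induce exactly the following comparisons of $O_1,O_2,O_3$.

- *Free twist*, $0<\tan\alpha<1/2$: all eight. In this case the ply is at most five.
- *Clause twist*, $\tan\alpha=2/3$: the six linear orders.
- *Copy twist*, $\tan\alpha=2$: the two linear orders in which the wedge at the right angle is in the middle.

Next, fold a pleat, and then fold all its layers along a line that crosses it obliquely. The pleat and its neighbours are cut into $X,K,Y$ on one side of the line and $X',K',Y'$ on the other. Name them so that $X$ has an obtuse corner.

**Lemma 10.** In every layering of this crossing, $\sigma(X,X')$ and $\sigma(Y,Y')$ have a common value $w$, and

$$\sigma(X,Y)=w\quad\text{or}\quad\sigma(X',Y')=w. \tag{2}$$

All three cases of (2) occur. For $w=+1$ they are given by the orders

$$XKYY'K'X',\qquad YKXX'K'Y',\qquad XX'K'KYY'.$$

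Both lemmas are proved in Appendix B.

**Theorem 11.** Flat-foldability of unsigned crease patterns of ply at most seven, with rational coordinates, is NP-complete. This holds on the unbounded sheet and on a square.

*Proof.* The values of $\sigma$ form a certificate. For hardness we reduce from Planar 3SAT [10].

**Step 1: tiles.** A *tile* consists of two twists joined along their diagonal pleats. Four pleats of width one leave it, to the south, east, north and west. Denote their values by $x_S,x_E,x_N,x_W$, using $\sigma(\text{west},\text{east})$ for a vertical pleat and $\sigma(\text{south},\text{north})$ for a horizontal one. Lemma 9 gives four tiles, where NAE means "not all equal".

| Tile | Twists and their outer pleats | Relation |
|---|---|---|
| blank | free (S, E), free (N, W) | none |
| copy | copy (S, E), copy (N, W) | $x_S=x_E=x_N=x_W$ |
| flip | copy (S, W), copy (N, E) | $x_W=x_E=-x_S=-x_N$ |
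| clause | clause (S, E), copy (N, W) | $x_N=x_W$ and $\mathrm{NAE}(x_S,x_E,-x_W)$ |

Any $m\times m$ array of tiles can be assembled. Working from the south-west, translate each tile so that it meets the pleats arriving from its west and south neighbours. Pleats leaving the array run to infinity. Let $f_1$ be the folding map of the result.

Crossing a pleat changes $f_1$ by a bounded translation. If one outer polygon is kept fixed, $f_1$ therefore moves every point by $O(m)$. Give the diagonal pleats a length much greater than $m$, and space the tiles by much more than $m$ times that length.

The preimage of any unit disc then lies in a region where the pattern coincides with that of a single twist. Hence $f_1$ has ply at most seven. Its layerings realize exactly the pleat values that satisfy all tile relations.

**Step 2: the formula.** Choose a vertical *seam* between two columns. Suppose for now that each pleat crossing the seam has separate values $a_L$ and $a_R$ on its two sides, subject only to

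$$a_L\ge a_R. \tag{3}$$

Two rows carrying $x,-x$ on the left and $y,-y$ on the right force $x=y$. Two rows carrying $x,-x$ on the left and $c,c$ on the right force $c=-1$, which we read as false. So wires can cross the seam, and constants are available along it.

Replace each clause $x\vee y\vee z$ by

$$\mathrm{NAE}(x,y,t)\wedge\mathrm{NAE}(-t,z,c),$$

where $t$ is a new variable and $c$ is a private false constant. Pad shorter clauses with further constants. This preserves satisfiability and planarity.

Draw the incidence graph with straight edges on a polynomial grid [5], and shear it so that the vertices have distinct heights. Slide the horizontal lines, interpolating linearly, until all constants lie on one vertical line. This line is the seam.

These maps distort distances by only polynomial factors, so the drawing can be traced on an array of polynomial size. Use connected sets of copy tiles for variables and edges, flip tiles at turns for negations, clause tiles for clauses, and blank tiles elsewhere. At the seam use the two devices above. The tile relations and (3) are satisfiable exactly when the formula is.

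**Step 3: the seam.** Let $f_2$ be the folding map of a free twist with small angle $\alpha$ and $\tan(\alpha/2)$ rational. Take $v_1=(0,0)$ and $v_2=(-4\tan(\alpha/2),4)$, with the right angle at $v_3$ on the left, and keep $\Delta$ fixed. Near $v_1$, the polygon $K_1$ is a thin upward wedge with a vertical bisector. It has $\Delta$ on its left and $O_1$ on its right.

Consider the three lines $y=1$ and $x=\pm\frac12$. As $\alpha\to0$, the vertices tend to $(0,0)$, $(0,4)$ and $(-2,2)$. The pleats have width $O(\alpha)$, and the points lying in five layers stay within $O(\alpha)$ of the vertices. We can therefore fix $\alpha$ so that the following hold.

1. The lines avoid all points lying in five layers. The points $(\pm\frac12,1)$ lie in one-layer parts of $O_1$ and $\Delta$, and the segment between them crosses only the wedge $K_1$.
2. The lines cross the creases obliquely.
3. No point has three $f_2$-preimages on the lines, where a preimage on a crease counts twice.

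To check the third property, note that the three preimages of a point over a pleat are within $O(\alpha)$ of each other. So they could only lie on the same line. That line folds into a zigzag of three pieces, and by the second property the middle piece meets each of the others only at their common endpoint.

All three properties hold with a positive margin, because far away the lines diverge from the creases.

Enlarge this picture by a factor $\Lambda$. Lengthen the pleats across the seam so that the two halves of the array lie at $\Lambda(\pm\frac12,1)$. For a sufficiently large polynomial $\Lambda$, all folded creases of $f_1$ lie within the margin around the three lines.

Our instance is the crease pattern of $g=f_2\circ f_1$. It has rational coordinates of polynomial size. It satisfies the Kawasaki–Justin condition because $g$ is a continuous piecewise isometry.

The ply of $g$ at a point is the sum of the plies of $f_1$ at its $f_2$-preimages. With one, three or five preimages, this sum is at most $7$, $3+3+1$ or $5$, respectively.

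**Step 4: equivalence.** Suppose that $g$ has a layering. The tiles lie where $f_2$ has one layer, so their relations hold.

A pleat across the seam is cut into three pieces, over $\Delta$, $K_1$ and $O_1$, with values $a_L$, $b$ and $a_R$. Over both $\Delta$ and $O_1$, its southern neighbour has the obtuse corner. Lemma 10 gives

$$(a_L=w\ \text{ or }\ b=w)\quad\text{and}\quad(a_R=w'\ \text{ or }\ b=w'),$$

where $w$ and $w'$ compare the layers over $\Delta$ and over $O_1$ with the layer over $K_1$.

Consecutive pleats share a neighbour, so $w$ and $w'$ are the same for all pleats. North of the pleats, each of the two outer layers spans the crease of the other. The layer over $K_1$ is therefore between them, and $w'=-w$.

After reversing the layering if necessary, $w=+1$. A suitable $b$ then exists exactly when (3) holds. So the formula is satisfiable.

Conversely, take values satisfying the tile relations and (3). Choose a layering of $f_2$ with $\Delta$ above $K_1$, and choose each $b$ to satisfy both instances of (2). All other crossings with creases of $f_2$ lie on pleats running from the array to infinity. Give successive pieces of these pleats opposite values, which satisfies (2).

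In each cell, order the polygons first by their layer of $f_2$, and then by the local order of the twist or pleat. At a crossing where both values equal $w$, use instead the third order of Lemma 10, reversed if $w=-1$. This changes only the comparisons of $K,Y$ with $X',K'$. These polygons overlap only in a bounded triangle, where the remaining layer of $f_2$ is a single polygon above or below all six.

Conditions (C1) and (C2) hold at the crossings by Lemma 10. Elsewhere they are inherited from the layerings of $f_1$ and $f_2$. So $g$ is foldable.

Finally, the first half of this step uses only points within $O(\Lambda)$ of the origin, and a layering restricts to any part of the sheet. A sufficiently large square therefore gives an equivalent instance. ∎

**Corollary 12.** Algorithm 1 rejects some patterns that have no frustrated cycle.

*Proof.* Build an array, without a seam, in which copy and flip tiles force $x_S=x_E=-x_W$ at one clause tile. By Appendix B, the copy relations follow from (1), and the cyclic stacking of a clause twist also satisfies (1).

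So (1) is solvable, but every solution is cyclic on the three wedges of that twist. A cell covered by all three has no listed order, and the test rejects. ∎

Two limitations remain. First, Theorem 7 concerns the unbounded sheet, or equivalently a sufficiently large square cut from it. For other bounded sheets we prove only the one-sided Theorem 4, since the boundary creates cells that Lemma 5 does not cover. Second, the instances of Theorem 11 contain coinciding creases, and we do not know whether ply seven stays hard without them.

## 5 Summary and Conclusions

Adding cell clauses to the overlap graph gives a stronger test for non-foldability, which runs in quadratic time. On the unbounded sheet it is exact up to six layers. In that range, the constraints from coinciding creases reduce to clauses with two literals, and the remaining cyclic stackings can be removed by a winding number. One more layer makes the problem NP-complete.

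Thus, for unsigned patterns on the unbounded sheet, the boundary between polynomial time and NP-hardness lies exactly between six and seven layers.

## Appendix

### A. Detailed proof for Lemma 5

We need one geometric restriction on the sides of a cell.

**Lemma 13.** Let $k\in\{2,3\}$. The creases on the sides of a convex cell cannot join $2k$ of its polygons in a cycle such that every second crease lies on one side and the other $k$ creases lie on $k$ different sides.

*Proof.* Crossing a crease composes the isometry of $f$ with the reflection in the image of that crease. Let $R$ be the reflection in the common side, and $R_1,\dots,R_k$ the reflections in the other sides. Going around the cycle gives

$$R_2R=RR_1\quad(k=2),\qquad R_3R=(RR_2R)R_1\quad(k=3).$$

In each case the left side is a nontrivial rotation or translation. In any expression of such a map as a product of two reflections, both axes pass through its centre, or both are perpendicular to the translation. So the axes of $R$, $R_1$ and $R_k$ are concurrent or parallel. This is impossible for three sides of a convex region. ∎

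*Proof of Lemma 5.* A Boolean relation is definable by clauses with at most two literals if and only if it is closed under coordinatewise majority [14]. In particular, this holds if the relation has at most two tuples. It also holds if the relation *reduces to two variables*, meaning that every other variable is constant or equal to one of those two.

We may assume that the cell has a proper order. A cell of ply at most four then has at most two pairs of equal colour, and we are done.

In a cell of ply five or six, a multiple side exposes no variable. A single side exposes one variable at ply five, and two at ply six. If $PS$ and $SQ$ lie on single sides, then $P$ and $Q$ have the same colour and compare alike with every polygon outside $\{P,S,Q\}$. Hence all sides belonging to one block expose equal variables.

This settles ply five, where at most two blocks have more than one polygon. It also settles ply six when at most one block does. We go through the remaining block sizes.

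**Sizes (4,2).** Each block begins with its positive end, so there are at most two proper orders.

**Sizes (3,3).** The block with two positive polygons is on top. Only the directions of the two blocks vary, so the relation reduces to two variables.

**Sizes (2,2,2).** Write the blocks as $T_i=(A_i,B_i)$ with $A_i$ positive, so that $A_i$ is above $B_i$. The cell is not a gate, so it has a multiple side.

By Lemma 13, the creases on this side close no cycle through the blocks. After renumbering they are $B_1A_2$ and $B_2A_3$. The spanning polygon $A_1$ forces $T_1$ above $T_2$, and the spanning polygon $B_3$ forces $T_2$ above $T_3$. There is only one proper order.

**Sizes (3,2,1).** By reversing orders and exchanging colours, we may assume that the blocks are $Z=(P,S,Q)$, $(A,B)$ and $L$, with $P,Q,A$ positive. The candidate orders are

$$ABZL\ \text{(top)},\qquad ZBAL\ \text{(middle)},\qquad ZLAB\ \text{(bottom)},$$

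where $Z$ is read in either direction. The exposed variables record the direction of $Z$ and the position of $(A,B)$. The position is coded by $(\sigma(A,P),\sigma(B,L))=(+,+),(-,+),(-,-)$, so majority takes the median position. If there is no multiple side, all six orders are proper.

Now let $M$ be the matching on a multiple side. It avoids $AB$, $PS$ and $SQ$. We claim that the top and bottom orders are not both proper for the same direction of $Z$, say $PSQ$.

In $ABPSQL$, conditions (C1) and (C2) allow only the pairs $BP$, $QL$ and $AS$, and allow $AS$ only together with $BP$. Since $|M|\ge2$, we get $BP\in M$. In $PSQLAB$, the pair $BP$ then forces $AS\in M$. The cycle $P,B,A,S$ contradicts Lemma 13, which proves the claim.

Take three distinct proper orders. If two have the same position, one of those two is the majority. Otherwise the top and bottom orders have opposite directions, and the middle order is the majority. So the relation is closed under majority.

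**Sizes (2,2,1,1).** Write the blocks as $T_1=(A_1,B_1)$, $T_2=(A_2,B_2)$, $A$ and $B$, with $A_1,A_2,A$ positive. Then $A$ is above $B$.

Each $T_i$ is at the *top* (above $A$), in the *middle*, or at the *bottom* (below $B$). The exposed variables $(\sigma(A_i,A),\sigma(B_i,B))$ code these positions as $(+,+)$, $(-,+)$, $(-,-)$. One clause excludes the fourth value.

By Lemma 13, no side carries both $A_1B_2$ and $A_2B_1$. Up to exchanging the indices, a multiple side therefore carries one of six matchings. In the first four, (C1) gives the stated consequence.

| Matching | Consequence |
|---|---|
| $A_1B_2,\ A_2B$ | neither block is at the top |
| $A_1B_2,\ AB_1$ | neither block is at the bottom |
| $A_1B_2,\ AB$ | neither block is in the middle |
| $A_1B,\ AB_2$ | $T_1$ is not at the top, and $T_2$ is not at the bottom |
| $A_1B,\ AB_1$ | type U, treated below |
| $A_1B_2,\ A_2B,\ AB_1$ | type V, treated below |

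If one of the first four occurs, each block has at most two positions, and the relation reduces to two variables.

So suppose that only types U and V occur. A matching of type U shares a crease with both matchings of type V, so the types cannot be mixed. The two matchings of type V cannot occur together, by Lemma 13 applied to the cycle $A_1,B_2,A,B_1$. Four cases remain.

- *No multiple side.* All nine pairs of positions occur.
- *One side of type U, as in the table.* If $T_2$ is in the middle, one of the two pairs encloses it. Otherwise $T_2$ can be placed outermost, and the two pairs cannot interleave among four alternating polygons. So the only condition is $\sigma(A_2,A)=\sigma(B_2,B)$.
- *Two sides of type U.* Neither block is in the middle, and the relation reduces to two variables.
- *One side of type V.* The following orders are proper.

| | $T_2$ top | $T_2$ middle | $T_2$ bottom |
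|---|---|---|---|
| $T_1$ top | $A_2B_2A_1B_1AB$ | $A_1B_1AB_2A_2B$ | $A_1B_1ABA_2B_2$ |
| $T_1$ middle | $A_2B_2AB_1A_1B$ | $AB_1A_1B_2A_2B$ | $AB_1A_1BA_2B_2$ |
| $T_1$ bottom | none | $AB_2A_2BA_1B_1$ | $ABA_2B_2A_1B_1$ |

The missing entry would be $A_2B_2ABA_1B_1$, in which the pairs $A_2B$ and $A_1B_2$ interleave. It is excluded by the clause "$\sigma(B_1,B)=+1$ or $\sigma(A_2,A)=-1$". ∎

### B. Detailed proofs for Lemmas 9 and 10

*Proof of Lemma 9.* There are three negative polygons and $d=1$, so the ply is at most seven.

Keep $\Delta$ fixed. Let $e_i=v_iv_{i+1}$, let $\beta_i$ be the angle of $\Delta$ at $v_i$, and let $u_i$ be the direction of $e_i$ turned left by $\alpha$. The image of $K_i$ is $e_i+\mathbb R_{\ge0}u_i$. The image of $O_i$ is the cone at $v_i$ generated by $u_{i-1}$ and $u_i$. Measured from $e_i$, the polygons at $v_i$ occupy the directions

$$\Delta:[0,\beta_i],\quad K_i:[0,\alpha],\quad O_i:[\alpha+\beta_i-\pi,\ \alpha],\quad K_{i-1}:[\alpha+\beta_i-\pi,\ \beta_i].$$

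Since $\alpha+\beta_i<\pi$, we obtain two facts.

- (a) The crease $K_{i-1}O_i$ leaves $v_i$ strictly to the right of $e_i$. So it meets $\Delta$ and $K_i$ only at $v_i$.
- (b) If $\alpha<\beta_{i+1}$, then $O_{i+1}$ and $K_{i+1}$ lie to the left of the line of $e_i$ and touch it only at $v_{i+1}$. So they meet neither $e_i$ nor the crease $K_{i-1}O_i$ in a segment.

*Linear orders.* Suppose $\alpha<\beta_2$, and use the order $O_1K_1O_2K_2\Delta K_3O_3$ in every cell. The only creases joining nonconsecutive polygons are $K_1\Delta$, $K_2O_3$ and $K_3O_1$. By (a) and (b), no polygon in between meets such a crease in a segment. So this order and its reverse are layerings. By relabelling, $O_i$ can be the middle wedge whenever $\alpha<\beta_i$.

Suppose instead $\alpha>\beta_i$. Then $O_i$ spans parts of both $e_i$ and $e_{i-1}$. It also spans the far creases of its two pleats. So (1) gives

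$$\sigma(O_i,O_{i+1})=\sigma(O_i,K_i)=\sigma(O_i,\Delta)=\sigma(O_i,K_{i-1})=\sigma(O_i,O_{i-1}).$$

In a copy twist this applies at both $45^\circ$ vertices, which proves the copy relation.

*Cyclic orders.* Let $\alpha<45^\circ$ and $T_i=(O_i,K_i)$. Put $O_i$ above $K_i$, put $T_i$ above $T_{i+1}$ for every $i$, and put $\Delta$ below everything.

Nothing separates $O_i$ from $K_i$. Only $T_{i+1}$ compares differently with the two polygons of the crease $K_i\Delta$, or of the crease $K_{i-1}O_i$. By (b), it meets neither crease in a segment. So (1) holds, and we have a layering unless some cell is covered by polygons from all three $T_i$.

Let $\Omega$ be the Brocard point of $\Delta$ that is seen from each $v_i$ at the same angle $\omega$ from $e_i$. For the triangle $(0,0),(1,0),(0,1)$ it is $(2/5,1/5)$, so $\tan\omega=1/2$.

If $\alpha>\omega$, then $\Omega$ is interior to all three wedges, and a cyclic order is impossible.

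If $\alpha<\omega$, then $T_i$ lies to the right of the line through $v_i$ with direction $u_i$, while $\Omega$ lies strictly to its left. The right-hand normals of these three lines have a positive combination equal to zero. Hence the three right half-planes have no common point. Both cyclic orders therefore occur, and the ply is at most five. ∎

*Proof of Lemma 10.* Let the second fold lie on the $x$-axis, with all polygons in the upper half-plane, and let the pleat meet it in $[0,1]$. For some acute angle $\phi$:

- the creases $KY$ and $XK$ leave $0$ and $1$, respectively, in direction $\phi$;
- the creases $K'Y'$ and $X'K'$ leave $0$ and $1$, respectively, in direction $\pi-\phi$.

The polygons $X,X'$ lie to the left of their creases, and $Y,Y'$ lie to the right of theirs. All six polygons overlap in a triangle with base $[0,1]$. The polygons $K,Y$ overlap $X',K'$ only in this triangle.

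The polygon $X$ spans $X'K'$ and $K'Y'$, and $Y'$ spans $XK$ and $KY$. So (1) gives

$$\sigma(X,X')=\sigma(X,Y')=\sigma(Y,Y')=w.$$

Assume $w=+1$. If (2) failed, we would have $Y>X>Y'>X'$ in the triangle. The pairs $XX'$ and $YY'$ would then interleave on its base, contrary to (C2).

It remains to check the three listed orders. In each of them, the pairs $XX'$, $KK'$ and $YY'$ are nested or disjoint, and no polygon spans the $x$-axis. In the first two orders, all other creases join consecutive polygons. In the third, $XK$ encloses $X',K'$, and $K'Y'$ encloses $K,Y$. In both cases the enclosed polygons meet the crease only at its endpoint. So all three orders are layerings, and reversing them gives the case $w=-1$. ∎
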